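\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{mthm*}{Main Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{para}[lem]{}

\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Df}{\mathcal{D}^{\mathrm{f}}}
\newcommand{\Dfl}{\mathcal{D}^{\mathrm{fl}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
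\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{lem}

\begin{document}

\title[Liftings along infinite extensions]{Liftings of DG modules along infinite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a polynomial or free extension of a strongly commutative differential graded (DG) algebra $A$. When there are finitely many variables, Nasseh, Ono, and Yoshino proved that a bounded below semifree DG $B$-module $N$ with $\Ext^i_B(N,N)=0$ for all $i\geq 1$ is na\"ively liftable to $A$. We extend this theorem to infinitely many variables under a condition on the diagonal ideal, called derived smoothness. It holds, for instance, if there is no infinite sequence of variables each occurring in the differential of the next. Under this condition, vanishing for $i\geq 2$ suffices and $N$ is liftable. When $A$ is noetherian and $\HH(B)$ is bounded, as for every Tate resolution, the condition is optimal: the theorem holds for all base changes of $A\to B$ if and only if $A\to B$ is derived smooth. For a Tate resolution of $R/I$ with $\pd_R(R/I)<\infty$, the theorem holds if and only if $I$ is locally generated by a regular sequence.
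\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In this paper, $R$ denotes a commutative ring, and differential graded (DG) algebras are non-negatively graded and strongly commutative.\vspace{5pt}

Suppose for the moment that $R$ is a complete noetherian local ring and that $I$ is generated by a regular sequence. By a theorem of Auslander, Ding, and Solberg~\cite{ADS}, a finitely generated $R/I$-module $N$ with $\Ext^2_{R/I}(N,N)=0$ lifts to $R$. Yoshino~\cite{Y} carried this over to complexes, and Nasseh and Sather-Wagstaff~\cite{NSW} to DG modules over Koszul complexes; for related results see~\cite{G,I,Ri}. The adjunction of one variable of arbitrary positive degree is treated in~\cite{NY,OY}.

By an \emph{extension} $A\to B$ we mean a polynomial extension $B=A[X_1,\ldots,X_n]$ or a free extension $B=A\langle X_1,\ldots,X_n\rangle$ of a DG algebra $A$, where $n\leq\infty$, the variables have positive degrees, and each degree contains only finitely many of them. Its \emph{base change} along a DG algebra homomorphism $A\to A'$ is the extension $A'\to A'\otimes_AB$. A semifree DG $B$-module $N$ is \emph{liftable} to $A$ if $N\cong M\lotimes_AB$ in the derived category $\D(B)$ for some DG $A$-module $M$. It is \emph{na\"ively liftable} to $A$ if the multiplication map $\pi_N\colon N\otimes_AB\to N$ has a right inverse as a map of DG $B$-modules. Our starting point is the following result of Nasseh, Ono, and Yoshino.

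\begin{thm}[{\cite[Main Theorem]{NOY}}]\label{thm:NOY}
Let $A\to B$ be an extension with $n<\infty$; in the free case, let $A$ be a divided power DG algebra. Then every bounded below semifree DG $B$-module $N$ with $\Ext^i_B(N,N)=0$ for all $i\geq1$ is na\"ively liftable to $A$.
\end{thm}

The extensions that arise most often in commutative algebra are Tate resolutions $R\to B\simeq R/I$, and for these $n$ is usually infinite. It is observed in~\cite[Section 7]{NOY} that Theorem~\ref{thm:NOY} does not hold for all infinite extensions. The Na\"ive Lifting Conjecture, posed there, predicts that it holds in the free case once the hypothesis is imposed on $N\oplus B$. The later papers~\cite{NOY2,NOY3,NOY4} allow $n=\infty$ and give criteria for an individual DG module to be na\"ively liftable. The question addressed here is for which \emph{extensions} the theorem is true.

We name three properties that $A\to B$ may have. In each of them, $N$ ranges over the bounded below semifree DG $B$-modules.
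\begin{itemize}
\item[(L)] If $\Ext^i_B(N,N)=0$ for all $i\geq2$, then $N$ is liftable to $A$.
\item[(NL)] If $\Ext^i_B(N,N)=0$ for all $i\geq1$, then $N$ is na\"ively liftable to $A$.
\item[(NLC)] If $\Ext^i_B(N\oplus B,N\oplus B)=0$ for all $i\geq1$, then $N$ is na\"ively liftable to $A$.
\end{itemize}
One has (L)$\Rightarrow$(NL)$\Rightarrow$(NLC). Property (NL) is the one asserted in Theorem~\ref{thm:NOY}, and (NLC) is the one in the conjecture.

Write $X_i\prec X_j$ if $X_i$ occurs in $dX_j$. Call $A$ \emph{noetherian} if $A_0$ is a noetherian ring and each $A_i$ is a finitely generated $A_0$-module. Set $B^e=B\otimes_AB$, and let $J$ be the kernel of the multiplication map $B^e\to B$. We say that $A\to B$ is \emph{derived smooth} if $J$ can be assembled in $\D(B^e)$ from positive shifts of $B$ by means of direct summands and convergent descending filtrations; see Definition~\ref{defn:smooth}.

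\begin{mthm*}
Let $A\to B$ be an extension in $n\leq\infty$ variables. Consider the following conditions:
\begin{enumerate}[\rm(i)]
\item there is no infinite chain $X_{i_1}\prec X_{i_2}\prec X_{i_3}\prec\cdots$;
\item $A\to B$ is derived smooth;
\item every base change of $A\to B$ has property {\rm(L)};
\item every base change of $A\to B$ has property {\rm(NLC)};
\item the single base change $B\to B^e$ has property {\rm(NL)}.
\end{enumerate}
Then {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}, and {\rm(iii)} implies {\rm(iv)} and {\rm(v)}. If $A$ is noetherian and $\HH_i(B)=0$ for $i\gg0$, then {\rm(ii)}--{\rm(v)} are equivalent.
\end{mthm*}

Condition (i) is automatic for $n<\infty$, so Main Theorem contains Theorem~\ref{thm:NOY}. Its last assertion applies to every Tate resolution over a noetherian ring. For these, no hypothesis that is stable under base change can give a more general theorem than derived smoothness does, and the extra assumption in the Na\"ive Lifting Conjecture does not enlarge the class of admissible extensions.

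Infinite derived smooth Tate resolutions exist; see~\ref{para:examples}. For ideals of finite projective dimension, the criterion takes a classical form and (NL) can be tested without changing the base.

\begin{thm}\label{thm:ci}
Let $R$ be noetherian, let $I$ be an ideal with $\pd_R(R/I)<\infty$, and let $R\to B$ be a Tate resolution of $R/I$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $I_\fp$ is generated by an $R_\fp$-regular sequence for every prime ideal $\fp\supseteq I$;
\item $R\to B$ is derived smooth;
\item $R\to B$ has property {\rm(L)};
\item $R\to B$ has property {\rm(NL)};
\item $R[[t]]\to B\otimes_RR[[t]]$ has property {\rm(NLC)}.
\end{enumerate}
\end{thm}

The implications (ii)$\Rightarrow$(iii) and (i)$\Rightarrow$(ii) are proved in Sections~\ref{sec:smooth} and~\ref{sec:chain}, building on the use of diagonal ideals and homotopy limits in~\cite{NOY}. The converse requires a supply of DG modules without positive self-extensions, which we construct in Section~\ref{sec:towers}. In Section~\ref{sec:main} we show that na\"ive liftability of these modules produces a filtration of $J$, and this completes the proof of Main Theorem. Theorem~\ref{thm:ci} is proved in Section~\ref{sec:ci}. What remains open is stated in~\ref{para:open}.

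\section{Notation and preliminaries}\label{sec:prelim}

This section fixes notation and collects standard facts. General references are~\cite{Av} for DG algebras and~\cite{Ne} for triangulated categories.

\begin{para}
Let $A$ be a DG algebra. For $M,L\in\D(A)$ we set $\Ext^i_A(M,L)=\Hom_{\D(A)}(M,\shift^iL)$. A morphism $A\to M$ is the same as an element of $\HH_0(M)$. The \emph{fiber} of a morphism is $\shift^{-1}$ of its cone. We write $\inf M$ and $\sup M$ for the infimum and supremum of $\{i\mid\HH_i(M)\neq0\}$, and $\tau_{\leq r}$, $\tau_{\geq r}$ for the soft truncations. The objects with $\inf M>-\infty$ form the subcategory $\D_+(A)$; up to isomorphism, they are the bounded below semifree DG modules.

We denote by $\gen{M}$ the smallest class in $\D(A)$ that contains $0$ and $\shift^aM$ for all $a\geq0$, and that contains $L$ whenever it contains $L'$ and $L''$ in a triangle $L'\to L\to L''\to\shift L'$. Negative shifts are not allowed, so $\inf L\geq\inf M$ for $L\in\gen{M}$.
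\end{para}

\begin{para}
Let $A\to B$ be an extension. If $|X_i|$ is even, $X_i^{[m]}$ denotes the power $X_i^m$ in the polynomial case and the divided power $X_i^{(m)}$ in the free case. If $|X_i|$ is odd, only $m=0,1$ are allowed. The monomials $\prod_iX_i^{[m_i]}$ form a semifree basis of $B$ over $A$, which is finite in each degree. A variable \emph{occurs} in an element of $B$ if it appears in a monomial that has non-zero coefficient in that element.

If $R$ is noetherian and $I$ is an ideal, there is a free extension $R\to B$ with a quasi-isomorphism $B\to R/I$ of DG $R$-algebras~\cite{T}. Any such extension is called a \emph{Tate resolution} of $R/I$.
\end{para}

\begin{para}\label{para:naive}
For any homomorphism $A\to B$ of DG algebras and $N\in\D(B)$, let $\pi_N\colon N\lotimes_AB\to N$ be the counit of adjunction. Call $N$ na\"ively liftable if $\pi_N$ has a section $\rho$ in $\D(B)$. For a semifree module over an extension this agrees with the earlier definition, since a section up to homotopy can be corrected to a true section by lifting the homotopy. Thus (L), (NL), and (NLC) make sense for every homomorphism, with $N$ ranging over $\D_+(B)$.

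A liftable module is na\"ively liftable, because the unit of adjunction provides a section. We also use the following facts.
\begin{enumerate}[\rm(a)]
\item If $N$ is na\"ively liftable, then every morphism $f\colon N\to Y$ factors through $\pi_Y$. Indeed, $f=\pi_Y(f\lotimes_AB)\rho$.
\item Property (NL) is unaffected by composing $A\to B$ with a quasi-isomorphism of DG algebras $B\to S$, since $\D(S)\to\D(B)$ is an equivalence compatible with restriction to $A$.
\item If a composition $A\to Q\to B$ has (NL), then so does $Q\to B$, because $\pi_N$ factors through $N\lotimes_QB\to N$.
\item For a multiplicative set $U\subseteq A_0$, the restriction $\D(U^{-1}B)\to\D(B)$ is fully faithful and compatible with the maps $\pi_N$. Hence (NL) passes from $A\to B$ to $U^{-1}A\to U^{-1}B$.
\end{enumerate}
\end{para}

\begin{para}\label{para:diag}
Let $A\to B$ be an extension. Following~\cite{NOY}, the kernel $J$ of the multiplication $\mu\colon B^e\to B$ is called the \emph{diagonal ideal}. As $J_0=0$, the map $\HH_0(\mu)$ is bijective.

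For $K\in\D(B)$ and $L\in\D(B^e)$, we form $K\lotimes_BL$ using the first factor of $B^e$ and regard it as an object of $\D(B)$ through the second. One has $\inf(K\lotimes_BL)\geq\inf K+\inf L$. The sequence $0\to J\to B^e\to B\to0$ yields a triangle
\begin{equation}\label{eq:basic}
K\lotimes_BJ\to K\otimes_AB\xra{\pi_K}K\to\shift(K\lotimes_BJ).
\end{equation}
\end{para}

\begin{para}\label{para:holim}
The \emph{homotopy limit} of a sequence $M_0\leftarrow M_1\leftarrow\cdots$ in $\D(A)$ is the fiber of the morphism $1-\mathrm{shift}$ on $\prod_pM_p$. For $N\in\D(A)$ there are exact sequences
\begin{equation}\label{eq:milnor}
0\to{\lim}^1\Ext_A^{i-1}(N,M_p)\to\Ext^i_A(N,\holim M_p)\to\lim\Ext^i_A(N,M_p)\to0.
\end{equation}
For $N=A$ they compute the homology of $\holim M_p$.

Suppose that $\inf M_p\geq s$ for all $p$. Then $\holim M_p\in\D_+(A)$. If $F$ has a semifree basis that is bounded below and finite in each degree, then
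\begin{equation}\label{eq:commute}
(\holim M_p)\otimes_AF\cong\holim(M_p\otimes_AF).
\end{equation}
Indeed, after replacing $M_p$ by $\tau_{\geq s}M_p$, the map $(\prod M_p)\otimes_AF\to\prod(M_p\otimes_AF)$ is bijective in each degree.
\end{para}

\begin{para}\label{para:noeth}
Let $C$ be a noetherian DG algebra and $R=C_0$. We write $\Df(C)$ for the subcategory of objects whose total homology is finitely generated over $R$. When $R$ is local, $\Dfl(C)$ consists of the objects whose total homology has finite length.

An object of $\Df(C)$ has a semifree resolution whose basis is bounded below and finite in each degree. Consequently, for $X,Y\in\Df(C)$ the $R$-modules $\Ext^i_C(X,Y)$ are finitely generated, and their formation commutes with flat base change of $R$.
\end{para}

\section{Derived smoothness and liftability}\label{sec:smooth}

In this section, $A\to B$ is an arbitrary extension.

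\begin{defn}\label{defn:smooth}
Let $\T=\T_{B/A}$ be the smallest class of objects of $\D_+(B^e)$ with the following properties.
\begin{enumerate}[\rm(T1)]
\item $\T$ contains $\shift^aB$ for all $a\geq1$ and is closed under isomorphisms and direct summands.
\item If $L=L^0\leftarrow L^1\leftarrow L^2\leftarrow\cdots$ is a sequence in $\D_+(B^e)$ such that $\inf L^\ell\to\infty$ and the cone of every $L^{\ell+1}\to L^\ell$ is in $\T$, then $L\in\T$.
\end{enumerate}
The extension $A\to B$ is \emph{derived smooth} if $J\in\T$.
\end{defn}

\begin{para}\label{para:bc}
Taking $L^2=0$ in (T2), we see that $\T$ contains the middle term of a triangle whenever it contains the outer ones. It follows that an extension which is DG smooth in the sense of~\cite[Section 3]{NOY} is derived smooth.

Derived smoothness is preserved by every base change $A'\to B'$. Indeed, the exact functor $-\lotimes_{B^e}(B')^e$ does not decrease $\inf$. It sends $B$ to $B'$ and $J$ to the diagonal ideal of $A'\to B'$, because $B$ and $B^e$ are semifree over $A$. Hence it sends $\T_{B/A}$ into $\T_{B'/A'}$.
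\end{para}

The next lemma adapts the homotopy limit argument of~\cite[Section 4]{NOY}.

\begin{lem}\label{lem:vanish}
Let $N\in\D(B)$ and $K\in\D_+(B)$, and let $r$ be an integer such that $\Ext^i_B(N,K)=0$ for all $i>r$. Then $\Ext^i_B(N,K\lotimes_BL)=0$ for all $i\geq r$ and all $L\in\T$.
\end{lem}

\begin{proof}
The objects $L$ for which the conclusion holds form a class satisfying (T1). To check (T2), take a sequence $(L^\ell)$ with $\inf L^\ell\to\infty$ whose cones lie in this class, and fix $i\geq r$. The maps
$$\Ext^i_B(N,K\lotimes_BL^{\ell+1})\to\Ext^i_B(N,K\lotimes_BL^{\ell})$$
are surjective. Since $\inf(K\lotimes_BL^\ell)\to\infty$, we have $\holim(K\lotimes_BL^\ell)=0$. By~\eqref{eq:milnor}, the limit of the displayed system is zero. A sequence of surjections with zero limit has zero terms, so $\Ext^i_B(N,K\lotimes_BL^0)=0$.
\end{proof}

We now construct a lifting by successive approximation, in the spirit of~\cite{ADS}.

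\begin{thm}\label{thm:lift}
A derived smooth extension $A\to B$ has property {\rm(L)}.
\end{thm}

\begin{proof}
Let $0\neq N\in\D_+(B)$ satisfy $\Ext^i_B(N,N)=0$ for $i\geq2$, and set $s=\inf N$. We construct a sequence $M_0\leftarrow M_1\leftarrow\cdots$ in $\D(A)$ and isomorphisms $M_p\otimes_AB\cong N\oplus K_p$ in $\D(B)$ such that:
\begin{enumerate}[\rm(1)]
\item $\inf M_p\geq s$ and $\inf K_p\geq s+1$;
\item $\Ext^i_B(N,K_p)=0$ for all $i\geq1$;
\item the induced map $N\oplus K_{p+1}\to N\oplus K_p$ is $\id_N\oplus\,0$.
\end{enumerate}

Let $M_0=N$ and $K_0=N\lotimes_BJ$. Lemma~\ref{lem:vanish} with $r=1$ gives (2). In particular, the triangle~\eqref{eq:basic} for $N$ splits, so $M_0\otimes_AB\cong N\oplus K_0$.

Suppose that $M_p$ and $K_p$ are given. By (2) and Lemma~\ref{lem:vanish} with $r=0$,
\begin{equation}\label{eq:Kp}
\Ext^i_B(N,K_p\lotimes_BJ)=0\quad\text{for all }i\geq0.
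\end{equation}
Let $u\colon M_p\to K_p$ be the morphism in $\D(A)$ adjoint to the projection $M_p\otimes_AB\to K_p$, and let $M_{p+1}$ be its fiber. Write
$$u\otimes_AB=(\alpha,\beta)\colon N\oplus K_p\to K_p\otimes_AB.$$
By adjunction, $\pi_{K_p}\alpha=0$ and $\pi_{K_p}\beta=\id$. The first equality shows that $\alpha$ factors through $K_p\lotimes_BJ$, so $\alpha=0$ by~\eqref{eq:Kp}. The second shows that $\beta$ is a split monomorphism with cone $K_p\lotimes_BJ$. Therefore
$$M_{p+1}\otimes_AB\cong N\oplus K_{p+1},\qquad\text{where }K_{p+1}=\shift^{-1}(K_p\lotimes_BJ),$$
by an isomorphism for which (3) holds. Condition (2) for $p+1$ is~\eqref{eq:Kp}. Condition (1) for $p+1$ follows from (1) for $p$ and $\inf J\geq1$.

Set $M=\holim M_p$. By (1) and~\eqref{eq:commute} we have $M\otimes_AB\cong\holim(N\oplus K_p)$. By (3) and~\eqref{eq:milnor}, the projection of this object to $N$ is bijective on homology.
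\end{proof}

\section{Diagonal ideals in infinite extensions}\label{sec:chain}

Here we give two sufficient conditions for an extension $A\to B$ to be derived smooth. DG $B$-modules are viewed as DG $B^e$-modules through $\mu$.

\begin{lem}\label{lem:chain}
Let $L$ be a DG $B$-module whose underlying graded module has a basis lying in positive degrees and finite in each degree. Assume that there is no infinite sequence of basis elements in which each term has a non-zero coefficient in the differential of the next. Then $L\in\T$.
\end{lem}

\begin{proof}
By hypothesis, every non-empty subset of the basis has an element that does not occur in the differential of any element of that subset. Choosing such an element repeatedly among those not yet chosen, we enumerate the basis as $(e_\alpha)_{\alpha<\lambda}$, where $\lambda$ is a countable ordinal. Then $L^\alpha=\sum_{\gamma\geq\alpha}e_\gamma B$ is a DG submodule, and $L^\alpha/L^{\alpha+1}\cong\shift^{|e_\alpha|}B$.

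We show by induction on $\beta\leq\lambda$ that $L^\alpha/L^\beta\in\T$ for all $\alpha<\beta$. The successor step follows from~\ref{para:bc}. If $\beta$ is a limit ordinal, choose $\alpha=\alpha_0<\alpha_1<\cdots$ with supremum $\beta$. Since the basis is finite in each degree, $\inf(L^{\alpha_\ell}/L^\beta)\to\infty$. The quotients $L^{\alpha_\ell}/L^{\alpha_{\ell+1}}$ are in $\T$ by induction, so (T2) applies. Finally, $L=L^0/L^\lambda$.
\end{proof}

\begin{para}\label{para:xi}
We recall the description of $B^e$ from~\cite[Section 6]{NOY}, in a form that needs no divided powers on $A$. Let $\xi_i=1\otimes X_i-X_i\otimes1$. Set $\xi_i^{[m]}=\xi_i^m$ in the polynomial case and
$$\xi_i^{[m]}=\sum_{a+b=m}(-1)^aX_i^{(a)}\otimes X_i^{(b)}$$
in the free case, with $m\leq1$ if $|X_i|$ is odd. Expanding shows that these elements multiply by the same rules as the $X_i^{[m]}$. It also shows that $d\xi_i^{[m]}$ is an integer multiple of $(d\xi_i)\xi_i^{[m-1]}$.

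Regard $B^e$ as a $B$-module through the first factor, and call $\sum m_i$ the \emph{length} of the monomial $\prod\xi_i^{[m_i]}$. This monomial equals $1\otimes\prod X_i^{[m_i]}$ plus a $B$-linear combination of shorter monomials in the same $1\otimes X_i$. Thus, for every set of indices, the monomials in the corresponding $\xi_i$ and those in the corresponding $1\otimes X_i$ are bases of the same $B$-module. In particular, the monomials in all the $\xi_i$ form a basis of $B^e$. Those of positive length are killed by $\mu$, so they form a basis of $J$.

Let $J^{[\ell]}$ be the span of the monomials of length at least $\ell$. Then $J^{[1]}=J$ and $J^{[\ell]}J^{[\ell']}\subseteq J^{[\ell+\ell']}$. As $d\xi_i\in J$, each $J^{[\ell]}$ is a DG ideal, and it lies in degrees $\geq\ell$. The quotient $J^{[\ell]}/J^{[\ell+1]}$ is a DG module over $B^e/J=B$ with the monomials of length $\ell$ as a basis.
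\end{para}

\begin{thm}\label{thm:chain}
If there is no infinite chain $X_{i_1}\prec X_{i_2}\prec\cdots$, then $A\to B$ is derived smooth.
\end{thm}

\begin{proof}
By (T2), it suffices to show that Lemma~\ref{lem:chain} applies to $J^{[\ell]}/J^{[\ell+1]}$ for each $\ell\geq1$. By~\ref{para:xi}, the element $d\xi_j=1\otimes dX_j-dX_j\otimes1$ is a $B$-linear combination of monomials of positive length in those $\xi_i$ with $X_i\prec X_j$.

Hence, if a monomial $v$ occurs in the differential of a monomial $w$ in $J^{[\ell]}/J^{[\ell+1]}$, then $w$ arises from $v$ by replacing one of its $\ell$ factors $\xi_i$ by some $\xi_j$ with $X_i\prec X_j$. In an infinite sequence of such replacements, one of the $\ell$ factors would be replaced infinitely often. This would give an infinite chain of variables.
\end{proof}

\begin{prop}\label{prop:tor}
Let $R$ be noetherian, and let $R\to B$ be a Tate resolution of $S=R/I$. If $\pd_S\Tor_i^R(S,S)<\infty$ for all $i\geq1$, then $R\to B$ is derived smooth.
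\end{prop}

\begin{proof}
We have $B\cong S$ in $\D(B^e)$ and $\HH_i(J)\cong\Tor^R_i(S,S)$ for $i\geq1$. By (T1), $\shift^aP\in\T$ for every finitely generated projective $S$-module $P$ and $a\geq1$. A finite projective resolution now shows that $\shift^i\HH_i(J)\in\T$. Apply (T2) to $L^\ell=\tau_{\geq\ell+1}J$.
\end{proof}

\begin{para}\label{para:examples}
Theorem~\ref{thm:chain} applies whenever $B$ is built from $A$ in finitely many stages, each adjoining a possibly infinite set of variables to kill cycles of the preceding stage.

Proposition~\ref{prop:tor} applies whenever $S$ is regular, for instance when $S$ is the residue field of a local ring $R$. In that case infinitely many variables are needed unless $R$ is a complete intersection, by a theorem of Gulliksen; see~\cite[Sections 7 and 8]{Av}. This example also shows that finite projective dimension cannot be omitted from Theorem~\ref{thm:ci}.
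\end{para}

\section{Homotopy limits and DG modules without self-extensions}\label{sec:towers}

In this section, $C$ is a noetherian DG algebra and $R=C_0$. We kill Ext groups by iterated universal extensions, an idea familiar from the work of Bongartz~\cite{Bo} and of Eklof and Trlifaj~\cite{ET}. Our iteration produces an inverse system, and we control its limit by Matlis duality.

\begin{defn}\label{defn:tower}
Let $M\in\Df(C)$ with $\inf M\geq0$. An \emph{$M$-tower} is a sequence $W_0\leftarrow W_1\leftarrow\cdots$ in $\D(C)$ such that $W_0$ and the fibers of all $W_{m+1}\to W_m$ belong to $\gen{M}$, and
$$\colim_m\Ext^i_C(W_m,M)=0\quad\text{for all }i\geq1.$$
\end{defn}

\begin{para}\label{para:exist}
In an $M$-tower, each $W_m$ and the fiber of each $W_m\to W_0$ lie in $\gen{M}$, by the octahedral axiom.

Every $W_0\in\gen{M}$ is the first term of an $M$-tower. Given $W_m$, choose finite generating sets of the $R$-modules $\Ext^i_C(W_m,M)$ for $1\leq i\leq m+1$. They define a morphism $W_m\to\bigoplus_{i=1}^{m+1}\shift^iM^{r_i}$; let $W_{m+1}$ be its fiber. Then the fiber of $W_{m+1}\to W_m$ is in $\gen{M}$, and $\Ext^i_C(W_m,M)\to\Ext^i_C(W_{m+1},M)$ is zero for $1\leq i\leq m+1$.
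\end{para}

\begin{thm}\label{thm:limit}
Assume that $R$ is local and $M\in\Dfl(C)$ with $\inf M\geq0$. Let $(W_m)$ be an $M$-tower and $N=\holim W_m$. Then:
\begin{enumerate}[\rm(a)]
\item $N\in\D_+(C)$, and $\HH_0(N)\to\HH_0(W_0)$ is surjective;
\item for every $Y\in\Dfl(C)$, the map $\colim\Hom_{\D(C)}(W_m,Y)\to\Hom_{\D(C)}(N,Y)$ is injective, and its target is zero if its source is zero;
\item $\Ext^i_C(N,N)=0$ for all $i\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) All $W_m$ and all the fibers have $\inf\geq0$. Hence the maps $\HH_0(W_{m+1})\to\HH_0(W_m)$ are surjective, and~\ref{para:holim} gives both assertions.

(b) Let $(-)^\vee$ denote Matlis duality over $R$. Since $Y\cong Y^{\vee\vee}$ in $\D(C)$, adjunction gives
$$\Hom_{\D(C)}(W,Y)\cong\HH_0(W\lotimes_CY^\vee)^\vee,$$
naturally in $W\in\D(C)$. By~\ref{para:noeth} and~\eqref{eq:commute}, we have $N\lotimes_CY^\vee\cong\holim(W_m\lotimes_CY^\vee)$. The modules $\HH_i(W_m\lotimes_CY^\vee)$ have finite length, so for each $i$ they form a Mittag-Leffler system.

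Set $T_m=\HH_0(W_m\lotimes_CY^\vee)$ and $T=\lim T_m$. It follows that $\HH_0(N\lotimes_CY^\vee)\cong T$, and the map in (b) becomes $\colim T_m^\vee\to T^\vee$. The image of $T$ in $T_m$ equals that of $T_{m'}$ for $m'\gg m$. A functional on $T_m$ that vanishes on $T$ therefore vanishes on some $T_{m'}$, which proves injectivity. If $\colim T_m^\vee=0$, then every functional on every $T_m$ vanishes on the image of $T$. These images are then zero, so $T=0$.

(c) By (b), $\Ext^i_C(N,M)=0$ for $i\geq1$. Hence $\Ext^i_C(N,V)=0$ for $i\geq1$ and all $V\in\gen{M}$. Thus $\Ext^i_C(N,W_m)=0$ for $i\geq1$, and the maps $\Ext^0_C(N,W_{m+1})\to\Ext^0_C(N,W_m)$ are surjective. Now use~\eqref{eq:milnor}.
\end{proof}

\section{Approximations of the diagonal ideal and proof of Main Theorem}\label{sec:main}

From here through Lemma~\ref{lem:t}, $A\to B$ is an extension with $A$ noetherian and $\HH(B)$ bounded. We set
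$$R=A_0,\qquad C=B^e,\qquad S=\HH_0(C)=\HH_0(B).$$
Then $C$ is noetherian with $C_0=R$, and $B\in\Df(C)$. The class $\gen{B}$ is formed in $\D(C)$. Na\"ive liftability of DG $C$-modules refers to the map $B\to C$ given by $b\mapsto b\otimes1$.

\begin{para}\label{para:phi}
Let $(W_m)$ be a $B$-tower in $\D(C)$ such that $B$ is a direct summand of $W_0$. For $Y\in\Df(C)$ put
$$\Phi^i(Y)=\colim_m\Ext^i_C(W_m,Y).$$
These functors take triangles to long exact sequences, and $\Phi^i$ vanishes on $\gen{B}$ for $i\geq1$. By~\ref{para:noeth}, a flat homomorphism $R\to R'$ of noetherian rings takes $(W_m)$ to a $(B\otimes_RR')$-tower, and the formation of $\Phi^i$ commutes with $-\otimes_RR'$.
\end{para}

\begin{lem}\label{lem:local}
Assume that $(R,\fm,k)$ is local, $S\neq0$, and $B\to C$ has {\rm(NL)}. Then $\Phi^i(k)=0$ for all $i\geq1$.
\end{lem}

\begin{proof}
Unadorned tensor products are over $R$. Let $x_1,\ldots,x_e$ generate $\fm$, let $K_m$ be the Koszul complex on $x_1^{m+1},\ldots,x_e^{m+1}$, and set $K=K_0$. We use the standard maps $K_{m+1}\to K_m$, which are the identity in degree $0$. Koszul complexes on one element fit into triangles
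$$K(x)\to K(x^{j+1})\to K(x^j)\to\shift K(x).$$
Hence $K_m$ and the fiber of $K_{m+1}\to K_m$ lie in the class $\gen{K}$ of $\D(R)$.

\emph{Step 1: a test module.} The complex $\colim\Hom_R(K_m,R)$ is the stable Koszul complex on $x_1,\ldots,x_e$. For $W\in\Df(C)$ and $Y\in\Dfl(C)$, the homology of $\mathbf{R}\!\Hom_C(W,Y)$ is $\fm$-power torsion. So restriction along $W\to W\otimes K_m$ gives $\colim\Ext^i_C(W\otimes K_m,Y)\cong\Ext^i_C(W,Y)$. Setting $V_m=W_m\otimes K_m$, we obtain by cofinality
\begin{equation}\label{eq:cofinal}
\colim_m\Ext^i_C(V_m,Y)\cong\Phi^i(Y)\quad\text{for }Y\in\Dfl(C).
\end{equation}

The object $M=B\otimes K$ lies in $\Dfl(C)$ and in $\gen{B}$. Also, $V_0$ and the fibers of the maps $V_{m+1}\to W_m\otimes K_{m+1}\to V_m$ lie in $\gen{M}$. By~\eqref{eq:cofinal}, $(V_m)$ is an $M$-tower. Let $N=\holim V_m$. By Theorem~\ref{thm:limit} and (NL), $N$ has no positive self-extensions and is na\"ively liftable to $B$.

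\emph{Step 2: $\Ext^i_C(N,C\otimes K)=0$ for $i\geq1$.} Let $p\colon N\to V_0\to M$ be the projection. The map $\pi_M$ is $\mu\otimes K\colon C\otimes K\to B\otimes K$, which is bijective on $\HH_0$. By~\ref{para:naive}(a), $p=\pi_Mg$ for some $g\colon N\to C\otimes K$. By Theorem~\ref{thm:limit}(a), there is $h\colon C\to N$ such that $ph$ sends $1$ to the class of $1$. Then $gh$ is the canonical map $C\to C\otimes K$. Therefore the composition
$$C\otimes K\xra{h\otimes K}N\otimes K\xra{g\otimes K}C\otimes K\otimes K\to C\otimes K$$
is the identity, where the last map is the multiplication of $K$. Thus $C\otimes K$ is a direct summand of $N\otimes K\in\gen{N}$, and the claim follows.

\emph{Step 3: conclusion.} Let $\theta\colon W_m\to\shift^ik$ with $i\geq1$. Put $P=W_m\lotimes_BC$, where $W_m$ is restricted to $B$, so that $\pi_{W_m}\colon P\to W_m$. Since $W_m\in\gen{B}$, we have $P\in\gen{C}$. We may thus take $P$ to be semifree with a finite basis in non-negative degrees. Let $P'\in\shift\gen{C}$ be the quotient of $P$ by the DG submodule spanned by the basis elements of degree $0$. As $\Hom_{\D(C)}(C,\shift^ik)=0$, the morphism $\theta\pi_{W_m}$ factors through $P'$.

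By~\ref{para:naive}(a), the projection $N\to V_m$ factors through $\pi_{V_m}=\pi_{W_m}\otimes K_m$. Hence the composition
\begin{equation}\label{eq:comp}
N\to V_m\xra{\theta\otimes K_m}\shift^ik\otimes K_m\to\shift^ik,
\end{equation}
whose last map is induced by the augmentation $K_m\to k$, factors through $P'\otimes K_m$. This object lies in $\shift\gen{C\otimes K}$, so~\eqref{eq:comp} is zero by Step 2. The morphism $V_m\to\shift^ik$ in~\eqref{eq:comp} restricts to $\theta$ on $W_m$. By Theorem~\ref{thm:limit}(b) and~\eqref{eq:cofinal}, the class of $\theta$ in $\Phi^i(k)$ is zero.
\end{proof}

\begin{prop}\label{prop:factor}
Assume that $B\otimes_RR'\to C\otimes_RR'$ has {\rm(NL)} for some faithfully flat noetherian $R$-algebra $R'$. Then every morphism $W\to Y$ with $W\in\gen{B}$, $Y\in\Df(C)$, and $\inf Y\geq1$ factors through an object of $\shift\gen{B}$.
\end{prop}

\begin{proof}
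By~\ref{para:exist}, there is a $B$-tower with $W_0=W\oplus B$. We claim that
\begin{equation}\label{eq:claim}
\Phi^i(H)=0\quad\text{for all }i\geq1\text{ and all finitely generated $S$-modules }H.
\end{equation}
Granting this, truncation triangles give $\Phi^0(Y)=0$. So $W_0\to W\to Y$ vanishes on some $W_m$, and it factors through the cone of $W_m\to W_0$. This cone lies in $\shift\gen{B}$, which proves the proposition.

In proving~\eqref{eq:claim} we may assume $R'=R$, by~\ref{para:phi}. Suppose it is false. Localize at a prime ideal that is minimal in the union of the supports of the modules in~\eqref{eq:claim}. By~\ref{para:phi} and~\ref{para:naive}(d), we may then assume that $(R,\fm,k)$ is local and that these modules are $\fm$-power torsion and not all zero.

We show by induction on $\dim H$ that $\Phi^i(H)=0$ for $i>\dim H$. It suffices to treat the $S$-modules $H=R/\fq$ with $\fq$ prime. The case $\fq=\fm$ is Lemma~\ref{lem:local}. Otherwise choose $x\in\fm\setminus\fq$. For $i>\dim H$, the sequence
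$$0=\Phi^{i-1}(H/xH)\to\Phi^i(H)\xra{x}\Phi^i(H)$$
is exact. Since $\Phi^i(H)$ is $\fm$-power torsion, it is zero.

Consequently, there is a largest $i\geq1$ such that $\Phi^i(H)\neq0$ for some $H$. By truncation, $\Phi^{i+1}(Z)=0$ for all $Z\in\Df(C)$ with $\inf Z\geq0$. The fiber $Z$ of a surjection $B^r\to H$ is such an object. The exact sequence
$$0=\Phi^i(B^r)\to\Phi^i(H)\to\Phi^{i+1}(Z)=0$$
gives a contradiction.
\end{proof}

\begin{thm}\label{thm:converse}
Under the hypothesis of Proposition~\ref{prop:factor}, there is a sequence $J=L^0\leftarrow L^1\leftarrow\cdots$ in $\D(C)$ with $\inf L^\ell\geq\ell+1$ whose cones lie in $\shift\gen{B}$. In particular, $A\to B$ is derived smooth.
\end{thm}

\begin{proof}
The union $\E=\bigcup_{r\in\mathbb{Z}}\shift^r\gen{B}$ is a triangulated subcategory of $\Df(C)$. Call $L\in\D(C)$ \emph{approximable} if every morphism from $L$ to an object of $\Df(C)$ factors through an object of $\E$. Equivalently, every such morphism is zero in the Verdier quotient $\D(C)/\E$.

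\emph{Step 1: every morphism $C\to Y$ with $Y\in\Df(C)$ factors through $\gen{B}$.} Choose an integer $r\geq\max\{0,\sup Y,\sup B\}$. Both $C\to Y$ and $\mu$ factor through the canonical map $c\colon C\to\tau_{\leq r}C$, so it suffices to factor $c$.

The map $\tau_{\leq r}C\to B$ is bijective on $\HH_0$, so its cone $Z\in\Df(C)$ has $\inf Z\geq1$. By Proposition~\ref{prop:factor}, $B\to Z$ factors through a morphism $B\to W'$ with $W'\in\shift\gen{B}$. The fiber $W$ of $B\to W'$ lies in $\gen{B}$. The morphism $W\to B$ lifts to $\tau_{\leq r}C$ and is surjective on $\HH_0$. Choose $C\to W$ lifting $1\in\HH_0(B)$. Then the composition $C\to W\to\tau_{\leq r}C$ is $c$.

\emph{Step 2: if $L$ is approximable and $W\in\E$, then the fiber $L'$ of any morphism $L\to W$ is approximable.} Let $f\colon L'\to Y$ with $Y\in\Df(C)$. Let $q\colon Y\to Y'$ be the map to the cone of the composition $\shift^{-1}W\to L'\to Y$. Then $Y'\in\Df(C)$, and $qf$ extends to $L$. So $qf$ is zero in $\D(C)/\E$. Since $q$ is invertible in this quotient, $f$ is zero there as well.

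In particular, $J$ is approximable, being the fiber of $\mu$.

\emph{Step 3.} Let $L$ be approximable, with $\inf L\geq1$ and all $\HH_i(L)$ finitely generated, and let $r\geq1$. We show that there is a morphism $L\to W$ with $W\in\shift\gen{B}$ that is bijective on $\HH_j$ for all $j\leq r$.

Set $Y=\tau_{\leq r}L\in\Df(C)$. The canonical map $L\to Y$ factors as $L\to W\xra{v}Y$ with $W\in\shift^s\gen{B}$ for some $s$. If $s\leq0$, then $\inf Y\geq s+1$, and a shift of Proposition~\ref{prop:factor} lets us replace $s$ by $s+1$. We may therefore assume $W\in\shift\gen{B}$. In any such factorization, all $\HH_j(v)$ are surjective.

Suppose that $1\leq i\leq r$ and that $\HH_j(v)$ is bijective for $j<i$; this holds for $i=1$. Let $F\in\Df(C)$ be the fiber of $v$, and choose a morphism $\shift^iC^b\to F$, with $b$ finite, that is surjective on $\HH_i$. By Step 1, it factors through a morphism $V\to F$ with $V\in\shift^i\gen{B}$. Let $W'$ be the cone of $V\to F\to W$. Then $W'\in\shift\gen{B}$, and $v$ extends to $v'\colon W'\to Y$. Since $\inf V\geq i$ and $\HH_i(V)\to\HH_i(F)$ is surjective, we have
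$$\HH_j(W')\cong\HH_j(W)\ \text{ for }j<i,\qquad\HH_i(W')\cong\HH_i(W)/\operatorname{Ker}\HH_i(v).$$
Thus $L\to W'\xra{v'}Y$ is a factorization of the canonical map with $\HH_j(v')$ bijective for $j\leq i$. After $r$ such modifications we obtain the required morphism.

\emph{Step 4.} Start with $L^0=J$. Given $L^\ell$, apply Step 3 with $r=\ell+2$, and let $L^{\ell+1}$ be the fiber of the resulting morphism $L^\ell\to W$. Then $\inf L^{\ell+1}\geq\ell+2$, the modules $\HH_i(L^{\ell+1})$ are finitely generated, and $L^{\ell+1}$ is approximable by Step 2. So the construction continues. Since $\shift\gen{B}\subseteq\T$, condition (T2) gives $J\in\T$.
\end{proof}

It remains to remove the extra hypothesis in (NLC). Let $R((t))=R[[t]][t^{-1}]$, which is a faithfully flat noetherian $R$-algebra. We write $A[[t]]$ and $A((t))$ for $A\otimes_RR[[t]]$ and $A\otimes_RR((t))$, and likewise for other DG $R$-algebras.

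\begin{lem}\label{lem:t}
Let $A'\to B'$ be any extension with $A'$ noetherian and $A'_0=R$. If $A'[[t]]\to B'[[t]]$ has {\rm(NLC)}, then $A'((t))\to B'((t))$ has {\rm(NL)}.
\end{lem}

\begin{proof}
Let $N\in\D_+(B'((t)))$ have no positive self-extensions. After a shift, $\inf N\geq0$. By~\ref{para:naive}(d), neither its self-extensions nor its na\"ive liftability change when it is viewed over $E=B'[[t]]$.

We have $\Ext^*_E(N,E/t^jE)=0$, because $t$ acts on it both bijectively and nilpotently. Each $E_i$ is finitely generated over $R[[t]]$, so $E\cong\lim E/t^jE\cong\holim E/t^jE$. By~\eqref{eq:milnor}, $\Ext^*_E(N,E)=0$. Also $\Ext^i_E(E,N\oplus E)=\HH_{-i}(N\oplus E)=0$ for $i\geq1$. Hence (NLC) applies to $N$.
\end{proof}

\begin{para}{\emph{Proof of Main Theorem.}}
The implication (i)$\Rightarrow$(ii) is Theorem~\ref{thm:chain}, and (ii)$\Rightarrow$(iii) follows from~\ref{para:bc} and Theorem~\ref{thm:lift}. Since (L)$\Rightarrow$(NL)$\Rightarrow$(NLC), condition (iii) implies (iv) and (v).

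Now let $A$ be noetherian and $\HH(B)$ bounded, and set $R=A_0$. Theorem~\ref{thm:converse} with $R'=R$ gives (v)$\Rightarrow$(ii). If (iv) holds, then the base change $B[[t]]\to B^e[[t]]$ has (NLC). By Lemma~\ref{lem:t}, $B((t))\to B^e((t))$ has (NL). Theorem~\ref{thm:converse} with $R'=R((t))$ then gives (ii).\qed
\end{para}

\section{Complete intersections and proof of Theorem~\ref{thm:ci}}\label{sec:ci}

Pollitz~\cite{P} and Briggs, Iyengar, Letz, and Pollitz~\cite{BILP} characterize complete intersections by proxy smallness. The test complex $M$ below and the use of a degree two operator over a hypersurface section come from their work; see~\cite[Section 3]{BILP}. We combine them with Theorem~\ref{thm:limit}.

\begin{lem}\label{lem:hyp}
Let $(R,\fm,k)$ be a noetherian local ring and $S=R/I$, where $I\subseteq\fm$ and $\pd_RS<\infty$. Let $f\in I\setminus\fm I$ be a non-zerodivisor on $R$, and set $Q=R/(f)$. If $R\to S$ has {\rm(NL)}, then $\pd_QS<\infty$.
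\end{lem}

\begin{proof}
The object $F=k\lotimes_RS$ lies in $\Dfl(S)$, with $\HH_0(F)=k$ and $\HH_1(F)=I/\fm I$. Let $U\subseteq I/\fm I$ be a complement of the line spanned by $f$, and let $M\in\Dfl(S)$ be the cone of the composition $\shift U\to\shift\HH_1(F)\to\tau_{\leq1}F$. By construction, $k\lotimes_RQ\to F\to M$ is an isomorphism in $\D(Q)$.

We first show that the canonical map $\eta\colon S\to F$ factors through $\gen{M}$. Take an $M$-tower $(W_m)$ in $\D(S)$ with $W_0=M$, and let $N=\holim W_m$. By Theorem~\ref{thm:limit} and (NL), $N$ is na\"ively liftable to $R$. Hence $N\to M\to\HH_0(M)=k$ factors through $\pi_k\colon F\to k$. In other words, its composition with the map from $k$ to the cone of $\pi_k$ is zero.

This cone lies in $\Dfl(S)$. By Theorem~\ref{thm:limit}(b), the morphism $W_m\to k$ therefore lifts to $g\colon W_m\to F$ for some $m$. Choose $h\colon S\to W_m$ lifting $1\in k$. As $\HH_0(\pi_k)$ is bijective, $gh=\eta$.

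Next consider the triangle
\begin{equation}\label{eq:chi}
\shift k\to k\lotimes_RQ\to k\xra{\chi}\shift^2k
\end{equation}
in $\D(Q)$. For $W\in\D(S)$, the morphism $\chi$ induces a natural operator of degree $-2$ on $T(W)=\HH(W\lotimes_Qk)$. The middle map of~\eqref{eq:chi} has a section in $\D(R)$, so $\chi$ is zero there. Since $M\lotimes_Q-\cong k\lotimes_R-$, the operator is zero on $T(M)$. It is therefore nilpotent on $T(W)$ for all $W\in\gen{M}$.

The map $T(\eta)$ is injective. Indeed, $\eta\lotimes_Qk$ is the canonical map $V\to k\lotimes_RV$ for $V=S\lotimes_Qk$, and it has a left inverse because $V$ is a complex of $k$-vector spaces. As $T(\eta)$ factors through $T(W_m)$, the operator is nilpotent on $T(S)=\Tor^Q(S,k)$. On the other hand,~\eqref{eq:chi} gives exact sequences
$$\Tor_i^R(S,k)\to\Tor^Q_i(S,k)\xra{\chi}\Tor^Q_{i-2}(S,k),$$
so the operator is injective in degrees $i>\pd_RS$. Hence $\Tor^Q_i(S,k)=0$ for $i\gg0$.
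\end{proof}

\begin{para}{\emph{Proof of Theorem~\ref{thm:ci}.}}
Set $S=R/I$. Under (a), the Koszul resolution shows that each $\Tor^R_i(S,S)$ is locally free over $S$, so (b) holds by Proposition~\ref{prop:tor}. By Main Theorem, (b) implies (c) and (e). Clearly, (c) implies (d).

(d)$\Rightarrow$(a): By~\ref{para:naive}(b) and~\ref{para:naive}(d), we may assume that $(R,\fm)$ is local, $I\subseteq\fm$, and $R\to S$ has (NL). We use induction on the minimal number of generators of $I$, the case $I=0$ being trivial. A non-zero ideal with a finite free resolution contains a non-zerodivisor~\cite[Corollary 1.4.7]{BH}. By prime avoidance, we can choose one, say $f$, in $I\setminus\fm I$. Set $Q=R/(f)$. Then $\pd_QS<\infty$ by Lemma~\ref{lem:hyp}, and $Q\to S$ has (NL) by~\ref{para:naive}(c). By induction, $I/(f)$ is generated by a $Q$-regular sequence. So $I$ is generated by an $R$-regular sequence.

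(e)$\Rightarrow$(a): Let $R'=R((t))$. By Lemma~\ref{lem:t} and the implication just proved, $IR'$ satisfies (a). Given $\fp\supseteq I$, choose a prime ideal $\fp'$ of $R'$ lying over $\fp$. A minimal generating set of $I_\fp$ also generates $IR'_{\fp'}$ minimally, so it is an $R'_{\fp'}$-regular sequence. By faithful flatness, it is $R_\fp$-regular.\qed
\end{para}

\begin{para}
Suppose that $\pd_R(R/I)<\infty$ and that $I$ is not locally generated by a regular sequence. By Theorems~\ref{thm:ci} and~\ref{thm:chain}, every Tate resolution $B$ of $R/I$ contains an infinite chain $X_{i_1}\prec X_{i_2}\prec\cdots$. Moreover, the Na\"ive Lifting Conjecture fails for $R[[t]]\to B[[t]]$ for every such ideal.
\end{para}

\begin{para}\label{para:open}
Two questions are not settled here. First, we prove that derived smoothness is necessary only when $A$ is noetherian and $\HH(B)$ is bounded; we do not know whether (iii) implies (ii) in Main Theorem without these assumptions. Second, like Theorem~\ref{thm:NOY} and the Na\"ive Lifting Conjecture, the properties (L), (NL), and (NLC) impose no finiteness condition on $N$. The modules of Theorem~\ref{thm:limit} need not have finitely generated homology in each degree. Our converse statements therefore do not address the analogous properties for finitely generated modules, which are the ones relevant to the Auslander-Reiten Conjecture.
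\end{para}

\end{document}
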